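\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\spn}{span}

\title[Tomography from a single transition probability]{Coherent quantum tomography from a single transition probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
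Ilmavirta showed that in dimension three or higher phaseless measurements along lines determine a position dependent Hamilton matrix up to its trace, provided that the available states give ideal data. We remove this hypothesis. For an open and dense set of Hamiltonians in $C^{1,\beta}$, arbitrary data, even a single transition probability, determines the Hamiltonian up to its trace and the constant symmetries of the states used. We also give a necessary and sufficient condition on the states, strictly weaker than ideality, for uniqueness of every Hamiltonian. Finally, one transition probability determines a generic smooth Hamiltonian which is known near the boundary.
\end{abstract}

\maketitle

\section{Introduction}

In coherent quantum tomography, introduced by Ilmavirta~\cite{I}, an object $\Omega\subset\R^n$ is described by a hermitean $N\times N$ matrix function~$H$. A particle is prepared in a state~$b$ and sent through the object along a line, and one records the probability of finding it in a state~$a$. The task is to recover~$H$.

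The main theorem of~\cite{I} does this for $n\geq3$ with \emph{ideal data}: so many states are available that the time evolution operator of each line is known up to a phase. This takes at least $N^2-1$ probabilities per line. The motivating application, neutrino oscillation, does not provide such data. We study what happens without it.

When the whole evolution operator is known, the problem is to invert the non-abelian X-ray transform. Uniqueness for $n\geq3$ is due to Novikov~\cite{N1} and, on manifolds, to Paternain, Salo, Uhlmann and Zhou~\cite{PSUZ}, who also treat quantum tomography. Bohr~\cite{B} proved stability, and the two dimensional case is solved for smooth coefficients in~\cite{E,PSU,PS}. In polarization tomography, where the equation is different, part of the evolution operator determines small coefficients~\cite{N2}. We know of no earlier uniqueness result for a general matrix field from one phaseless number per line. Such data is a function of $2n-2$ variables, and our proofs rely on the inequality $2n-2>n$.

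A single quantum system can be identified from very few probabilities if one can steer it with controls~\cite{BY,LTRR}. We have no controls, but the fine oscillations of the unknown~$H$ can play their role. We extract them with a linearization in the spirit of Bony~\cite{Bo} and finish with an argument modelled on the realization theory used in~\cite{BY}. Reading singularities of a coefficient from a linearization is a familiar idea in inverse scattering; see eg.~\cite{PSo}.

\subsection{Outline}
Section~\ref{sec:problem} contains the results and section~\ref{sec:phys} their physical meaning. In section~\ref{sec:gauge} we characterize the data which determines every Hamiltonian. The main theorem is proved in section~\ref{sec:rough}. Smooth Hamiltonians are treated in section~\ref{sec:smooth}.

\section{The quantum mechanical problem}\label{sec:problem}

Throughout, $n\geq3$, $N\geq2$, and $\Omega\subset\R^n$ is a bounded convex domain. A Hamiltonian is a function on~$\bar\Omega$ with values in hermitean $N\times N$ matrices. We fix a noninteger $s>1$ and write $C^s=C^{k,\beta}$, where $s=k+\beta$ and $0<\beta<1$.

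For a unit speed segment $\gamma\colon[0,\ell]\to\bar\Omega$ let $U_H^\gamma=U(\ell)$, where $iU'(t)=H(\gamma(t))U(t)$ and $U(0)=I$. Let $\I,\F\subset\C^N\setminus\{0\}$ be nonempty sets of initial and final states. The \emph{data} of~$H$ consists of the numbers
\[
|a^*U_H^\gamma b|,\qquad a\in\F,\quad b\in\I,
\]
for all segments with endpoints on~$\partial\Omega$. Call two unitary matrices $U,V$ \emph{indistinguishable} if $|a^*Ub|=|a^*Vb|$ for all $a\in\F$, $b\in\I$. The data is \emph{ideal} if indistinguishable matrices differ only by a phase. The result to be improved is the following.

\begin{quote}
\textbf{\cite[Theorem 2.3]{I}:} If the data is ideal, two Hamiltonians in $C^{1,\beta}(\bar\Omega)$ have the same data if and only if $\tilde H=H+\varphi I$ for a real function~$\varphi$.
\end{quote}

General data has one more invariance.

\begin{definition}
A \emph{symmetry} is a unitary or antiunitary map~$S$ of~$\C^N$ with $Sa\in\C a$ for all $a\in\I\cup\F$. Two Hamiltonians are \emph{equivalent} if
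\[
\tilde H(x)=\pm SH(x)S^{-1}+\varphi(x)I
\]
for a real function~$\varphi$ and a symmetry~$S$ independent of~$x$. The sign is~$+$ for unitary and~$-$ for antiunitary~$S$.
\end{definition}

In this case $U_{\tilde H}^\gamma$ equals $SU_H^\gamma S^{-1}$ up to a phase, so the data agree.

\subsection{Results}

Our main theorem says that generically this is the only obstruction, whatever the states are.

\begin{theorem}\label{thm:main}
Suppose $\partial\Omega$ is smooth. There is an open and dense set~$\mathcal G$ of Hamiltonians in $C^s(\bar\Omega)$ such that the following holds for all nonempty $\I$ and~$\F$. If $H\in\mathcal G$ and $\tilde H\in C^s(\bar\Omega)$ is any Hamiltonian, then $H$ and~$\tilde H$ have the same data if and only if they are equivalent.
\end{theorem}

Neither Hamiltonian needs to be small, and $\tilde H$ need not be generic or close to~$H$. The condition on~$H$ is explicit; see definition~\ref{def:rough}. We can also tell exactly when no genericity is needed.

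\begin{definition}
The data is \emph{locally ideal} if every point of $SU(N)$ has a neighborhood in $SU(N)$ in which no two distinct matrices are indistinguishable.
\end{definition}

\begin{theorem}\label{thm:all}
The following are equivalent:
\begin{enumerate}
\item The data is locally ideal.
\item Any two Hamiltonians in $C^s(\bar\Omega)$ with the same data differ by~$\varphi I$.
\item Any two Hamiltonians in $C^s(\bar\Omega)$ with the same data are equivalent.
\end{enumerate}
\end{theorem}

Ideal data is locally ideal, since the center of $SU(N)$ is finite. The converse fails by proposition~\ref{prop:example}.

The elements of our set~$\mathcal G$, like typical elements of a H\"older space, are nowhere smooth. A different method applies to smooth Hamiltonians.

\begin{theorem}\label{thm:smooth}
Suppose $\partial\Omega$ is smooth, $\I=\{b\}$, $\F=\{a\}$, and $\Sigma\subset\Omega$ is compact. There is an open and dense set of Hamiltonians $H\in C^\infty(\bar\Omega)$ with the following property. If $\tilde H\in C^\infty(\bar\Omega)$ has the same data as~$H$ and equals~$H$ outside~$\Sigma$, then $\tilde H=H+\varphi I$.
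\end{theorem}

We have not been able to remove the assumption near the boundary, where the linearized problem degenerates.

\begin{problem}
Does theorem~\ref{thm:main} hold with $C^\infty$ in place of~$C^s$?
\end{problem}

\section{Physical discussion}\label{sec:phys}

For neutrinos $N=3$, and at best $\I=\F=\{e_1,e_2,e_3\}$ are the flavour states. All diagonal unitary matrices are then indistinguishable, so by theorem~\ref{thm:all} there are inequivalent Hamiltonians with the same data. By theorem~\ref{thm:main} this is exceptional. The trace free part of a generic Hamiltonian is determined up to a constant rephasing of the flavours and the map $H\mapsto-\bar H$. If only the electron neutrino survival probability is measured, the only further ambiguity is a constant mixing of the other two flavours. A single energy suffices.

These statements concern an unknown matrix field. Hamiltonians confined to the family $H_0+f(x)e_1e_1^*$ of the standard matter effect are not generic, and we make no claim about them.

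\section{Gauge conditions for measurements}\label{sec:gauge}

Let $\g=\mathfrak{su}(N)$, $d=N^2-1$ and $\ip XY=-\tr(XY)$, extended bilinearly to the complexification~$\g_\C$. Automorphisms of~$\g$ are orthogonal. We replace a Hamiltonian by
\[
A=-i(H-N^{-1}\tr(H)I)\colon\bar\Omega\to\g
\]
and a state~$a$ by $\hat a=i(|a|^{-2}aa^*-N^{-1}I)\in\g\setminus\{0\}$. For unit vectors
\begin{equation}\label{eq:data}
|a^*Ub|^2=N^{-1}+\ip{\hat a}{\Ad_U\hat b}.
\end{equation}
Objects built from~$\tilde H$ carry a tilde.

\begin{lemma}\label{lma:wigner}
Let $L$ be an automorphism of~$\g$ and $\eps=\pm1$. If $\tilde A=LA$ and $L\hat a=\eps\hat a$ for all $a\in\I\cup\F$, then $H$ and~$\tilde H$ are equivalent.
\end{lemma}

\begin{proof}
Every automorphism of $\mathfrak{su}(N)$ is conjugation by a unitary or an antiunitary map~$S$. Then $L\hat a=\eps'\widehat{Sa}$, with $\eps'=1$ or $\eps'=-1$ respectively. If $N\geq3$, comparing eigenvalues gives $\eps'=\eps$. If $N=2$, we can arrange $\eps'=\eps$, because the antiunitary map $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ commutes with~$\g$. Hence $S$ is a symmetry.
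\end{proof}

\subsection{Locally ideal data}

The counterexamples will be radial. In the next lemma the evolution is generated by a $\g$-valued function~$A$ through $U'=AU$.

\begin{lemma}\label{lma:abel}
Let $k\geq1$, and let $V\colon(-\infty,1]\to SU(N)$ be smooth, equal to~$I$ on $(-\infty,0]$ and sufficiently close to~$I$ in~$C^{k+1}$. There is $B\in C^k((-\infty,1],\g)$, vanishing on $(-\infty,0]$, such that the evolution of $B(1-|x|^2)$ along every line at distance~$r$ from the origin is $V(1-r^2)$.
\end{lemma}

\begin{proof}
Let $X_k$ be the space of $\g$-valued $C^k$ functions on $(-\infty,1]$ vanishing on $(-\infty,0]$. For $B\in X_k$ solve $\partial_tu=B(\zeta-t^2)u$ with $u(-1,\zeta)=I$. Put $V_B(\zeta)=u(1,\zeta)$ and $M=\Ad_{u^{-1}}$. Duhamel's formula gives
\[
V_B^{-1}V_B'(\zeta)=\int M(t,\zeta)B'(\zeta-t^2)\,dt.
\]
The Abel transform $Jg(\zeta)=\int_\R g(\zeta-r^2)\,dr$ satisfies $(J^2g)'=\pi g$, so $g\mapsto(Jg)'$ is injective. Define $\Phi(B)=(J(V_B^{-1}V_B'))'$. Polar coordinates in the $(t,r)$-plane give
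\[
\Phi(B)(\zeta)=m(0,\zeta)B'(\zeta)+\int_0^1(\partial_\zeta m+\partial_\rho m)(\rho,\zeta)B'(\zeta-\rho)\,d\rho,
\]
where $m(\rho,\zeta)=\frac12\int_0^{2\pi}M(\sqrt\rho\cos\theta,\zeta-\rho\sin^2\theta)\,d\theta$. The kernel and its first $k-1$ derivatives in~$\zeta$ are bounded by $C\rho^{-1/2}\|M\|_{C^k}$. By the Dyson series $B\mapsto M\in C^k$ is smooth near $0\in X_k$. Thus $\Phi\colon X_k\to X_{k-1}$ is smooth near zero, and its derivative at zero is the isomorphism $B\mapsto\pi B'$. The inverse function theorem gives~$B$ with $\Phi(B)=(J(V^{-1}V'))'$, and then $V_B=V$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:all}]
1$\implies$2: We may assume the Hamiltonians trace free. Consider the pairs $(x,y)\in\partial\Omega\times\partial\Omega$ for which the two evolutions from~$x$ to~$y$ agree. This set is closed and contains the diagonal, and it is open because the data is locally ideal. By connectedness the evolutions agree on all segments. The Hamiltonians therefore have the same ideal data, and the theorem quoted in section~\ref{sec:problem} applies.

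2$\implies$3: Trivial.

3$\implies$1: Suppose local ideality fails at~$U_0$. The pairs of distinct indistinguishable matrices in $SU(N)$ form a semialgebraic set, since the defining polynomials span a finite dimensional space. The curve selection lemma~\cite{BCR} gives real analytic arcs $U_1(\tau),U_2(\tau)$ which start at~$U_0$ and are distinct and indistinguishable for small $\tau>0$.

After translation and scaling, $\Omega$ contains the closed unit ball. Choose a smooth radial $\g$-valued function~$A_0$, supported in $\frac12<|x|<1$, whose values span~$\g$ and whose evolution along diameters is~$U_0$. (Arrange the first property in an outer shell. Then use surjectivity of the exponential map in an inner shell.) On a line at distance $r<\frac12$ from the origin, let $U_-(r^2)$ and $U_+(r^2)$ be its evolutions on the incoming and outgoing halves.

Take $0\leq\tau\in C_c^\infty((\frac12,1))$, $\tau\not\equiv0$, and a smooth~$\chi$ which is zero on $(-\infty,0]$ and one on $[\frac12,1]$. For $j=1,2$ and $r^2=\eps^2(1-\zeta)$ set
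\[
V_j(\zeta)=\exp\Big(\chi(\zeta)\log\big[U_+(r^2)^{-1}U_j(\eps\tau(\zeta))U_-(r^2)^{-1}\big]\Big),
\]
with $V_j=I$ for $\zeta\leq0$. Then $V_j\to I$ in~$C^\infty$ as $\eps\to0$. For small~$\eps$ and a fixed $k>s$, lemma~\ref{lma:abel} gives corresponding functions~$B_j$. Let
\[
A_j(x)=A_0(x)+\eps^{-1}B_j(1-|x|^2/\eps^2).
\]
On lines with $\zeta\leq\frac12$ the evolutions of $A_1$ and~$A_2$ coincide. On the other lines they are $U_j(\eps\tau(\zeta))$. So the data agree, but $A_1\neq A_2$. An equivalence would give $A_2=LA_1$ with a constant automorphism~$L$. This $L$ would fix the values of~$A_0$ and thus be the identity, which is impossible.
\end{proof}

\begin{proposition}\label{prop:example}
For every $N\geq6$ there is locally ideal data which is not ideal.
\end{proposition}

\begin{proof}
Write $\C^N=\C^k\oplus\C^2$ with $k\geq4$. Choose a basis of unit vectors $f_j$ of~$\C^k$ so that the numbers $|f_i^*f_j|$, $i<j$, are nonzero and distinct. Choose pairwise independent $g_1,\dots,g_k\in\C^2$. Let $b_j=f_j+g_j$, $u=\operatorname{diag}(-1,i)$, $U=I\oplus u$, and
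\[
\I=(\C^k\setminus\{0\})\cup\{b_1,\dots,b_k\},\qquad
\F=\{a\neq0;\ |a^*Ub_j|=|a^*b_j|\text{ for all }j\}.
\]
The matrices $U$ and~$I$ are indistinguishable, so the data is not ideal.

Put $m_j=\frac12(Ub_j+b_j)$ and $n_j=(u-I)g_j$. The set~$\F$ is defined by $a^*Z_ja=0$, where $Z_j=m_jn_j^*+n_jm_j^*$ has range $E_j=\spn(m_j,n_j)$. As coordinates of~$a$ use $x_j=m_j^*a$ and its component $y\in\C^2$. The nonzero vectors with $x_j=it_jn_j^*y$, $t_j\in\R$, lie in~$\F$. Comparing powers of the~$t_j$ shows that a hermitean form vanishing on~$\F$ is a real combination of the~$Z_j$. Such a combination has rank four if at least two coefficients are nonzero.

It suffices to show that $S\mapsto(|a^*Sb|^2)_{a,b}$ is an immersion of $SU(N)$. Suppose its derivative along $Se^{tX}$ vanishes at $t=0$. For each $b\in\I$ the matrix $S[X,bb^*]S^*$ has rank at most two, so it is a real multiple of some~$Z_j$. If it is nonzero, then $Sb\in E_j$. It therefore vanishes for a dense set of $b\in\C^k$, and $X$ is scalar on~$\C^k$. Subtract this scalar and suppose that still $X\neq0$.

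For at least three indices $Xg_j\neq0$, and $S$ maps the corresponding planes $E_j'=\spn(b_j,Xg_j)$ onto distinct planes~$E_{\pi(j)}$. Two of the latter span a space of dimension four. Hence $X$ is invertible on~$\C^2$ and $\pi$ is a permutation of all indices. For any four distinct indices $(E_i+E_j)\cap(E_l+E_m)=\C^2$, and likewise for the primed planes. So $S$ preserves $\C^2$ and~$\C^k$, and $Sf_j\in\C f_{\pi(j)}$. The choice of the~$f_j$ forces $\pi$ to be the identity and $S$ to be scalar on~$\C^k$. We normalize this scalar to one.

Now $Sb_j=m_j+z_jn_j$, that is, $Sg_j=\frac12(u+I)g_j+z_j(u-I)g_j$. The~$g_j$ are thus eigenvectors of one $2\times2$ matrix with eigenvalues~$z_j$, so all $z_j$ equal one number~$z$. Also $SXg_j=\nu_jn_j$ with $\nu_j\neq0$, and $S[X,b_jb_j^*]S^*\in\R Z_j$ forces $\nu_j\in\R$ and $z\in i\R$. But $S|_{\C^2}=\operatorname{diag}(-2z,\frac12(1+i)+z(i-1))$ is not unitary for any $z\in i\R$. This contradiction shows that the original $X\in\g$ is scalar, hence zero.
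\end{proof}

\section{Rough Hamiltonians}\label{sec:rough}

From now on $\partial\Omega$ is smooth. For $(x,v)\in\Omega\times S^{n-1}$ the line $x+tv$ meets the boundary transversally at times $t_-<0<t_+$, which are smooth functions of $(x,v)$. Let $R(t,t')$ be the evolution operator of $\ad_A$ along this line, and put
\[
P(x,v)=R(0,t_-)\hat b,\qquad Q(x,v)=R(0,t_+)\hat a,\qquad W=[P,Q].
\]
These functions are locally~$C^s$, and they all solve $v\cdot\nabla_xY=[A,Y]$. By~\eqref{eq:data} the data is equivalent to $\ip QP$. We have $\ip Q{[X,P]}=\ip XW$ for all~$X$.

\subsection{Profiles}

Let $\xi$ be a unit vector and $f$ a locally~$C^s$ function on an open set. A \emph{profile} of~$f$ in direction~$\xi$ is a distributional limit
\[
c_f=\lim\lambda^se^{-i\lambda\xi\cdot x}f
\]
along some sequence $\lambda\to\infty$. Using an extension operator or a cutoff, we may assume in the estimates below that $f\in C^s(\R^n)$ has compact support.

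A family of smooth functions~$\phi_\lambda$ is \emph{slow} if $|\partial^\alpha\phi_\lambda|\leq C_\alpha\lambda^{3|\alpha|/4}$ for all~$\alpha$. Fix a real radial $\chi\in C_c^\infty(B(0,1))$ equal to one near the origin, and write
\[
f^\flat=\chi(\lambda^{-3/4}D)f,\qquad f^\sharp=f-f^\flat .
\]
Then $f^\flat$ is slow and $\|f^\sharp\|_\infty=O(\lambda^{-3s/4})$. A product of two $\sharp$-terms is thus $o(\lambda^{-s})$.

\begin{lemma}\label{lma:profile}
\begin{enumerate}
\item Every sequence has a subsequence along which $f$ has a profile, and $\|c_f\|_\infty\leq C\|f\|_{C^s}$ with $C$ independent of~$\xi$.
\item Let $\phi_\lambda$ be slow, supported in a fixed compact set and uniformly convergent to~$\phi$. Along the sequence defining~$c_f$, we have $\lambda^s\int\phi_\lambda e^{-i\lambda\xi\cdot x}f\to\int\phi c_f$. The same holds with $f^\sharp$ in place of~$f$ on the left.
\item Along a common sequence, $c_{fg}=c_fg+fc_g$.
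\item If $v\cdot\nabla f=0$ for a constant vector with $v\cdot\xi\neq0$, then $c_f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi\in C_c^\infty(\R^n\setminus\{0\})$ equal one near the unit sphere. For a slow family with fixed compact support, the Fourier transform of~$\phi_\lambda$ is $O((1+\lambda^{-3/4}|\eta|)^{-M})$ for every~$M$. So replacing $f$ by $\Psi(D/\lambda)f$ changes $\int\phi_\lambda e^{-i\lambda\xi\cdot x}f$ by $O(\lambda^{-\infty})$. Since $\|\Psi(D/\lambda)f\|_\infty\leq C\lambda^{-s}\|f\|_{C^s}$, parts 1 and~2 follow from weak-$*$ compactness in~$L^\infty$. Note that $\Psi(D/\lambda)f^\flat=0$ for large~$\lambda$. Part~3 follows from part~2 and $fg=f^\flat g^\flat+f^\sharp g^\flat+f^\flat g^\sharp+f^\sharp g^\sharp$. Part~4 follows by repeated integration by parts in direction~$v$.
\end{proof}

Let $\Xi$ be the countable set of unit vectors parallel to rational vectors.

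\begin{definition}\label{def:rough}
A Hamiltonian in $C^s(\bar\Omega)$ is \emph{rough} if for every $\xi\in\Xi$ the function~$A$ has profiles $c_1,\dots,c_d$ in direction~$\xi$, along possibly different sequences, whose values form a basis of~$\g_\C$ almost everywhere in~$\Omega$.
\end{definition}

For example, add to a smooth~$A$ any nonzero multiple of the Weierstrass series $\sum_j4^{-js}\cos(4^j\xi_j\cdot x)X_j$, where $(\xi_j,X_j)$ runs infinitely often through the product of~$\Xi$ and a basis of~$\g$.

\begin{lemma}\label{lma:dense}
The rough Hamiltonians contain an open and dense subset~$\mathcal G$ of $C^s(\bar\Omega)$.
\end{lemma}

\begin{proof}
Identify $\g$ isometrically with~$\R^d$. Let $H\in\mathcal G$ if there is $\delta>0$ such that for each $\xi\in\Xi$ some matrix of profiles $(c_1,\dots,c_d)$ has all singular values at least~$\delta$ almost everywhere. This set is open by lemma~\ref{lma:profile}(1).

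Let $A$ and $\delta>0$ be given. Choose disjoint infinite sets $\Lambda_{\xi,j}\subset\{4,4^2,\dots\}$ for $\xi\in\Xi$ and $1\leq j\leq d$, along which $A$ has profiles~$c_{\xi,j}$ in direction~$\xi$. Write their matrix in polar form $C_\xi=E_\xi|C_\xi|$ with a measurable unitary factor~$E_\xi$. Extend its columns $e_{\xi,j}$ by zero outside~$\Omega$ and set
\[
B=2\delta\operatorname{Re}\sum_{\xi,j}\sum_{\lambda\in\Lambda_{\xi,j}}\lambda^{-s}e^{i\lambda\xi\cdot x}\chi(\lambda^{-1/2}D)e_{\xi,j}.
\]
The term with index~$\lambda$ is $O(\lambda^{-s})$ and has spectrum in $B(\lambda\xi,\lambda/2)$. The series is lacunary and $s$ is not an integer, so Bernstein's inequality gives $\|B\|_{C^s}\leq C\delta$. For $\lambda\in\Lambda_{\xi,j}$, all other terms and all conjugate terms have spectrum at distance at least $\lambda/2$ from~$\lambda\xi$. Hence $B$ has the profile $\delta e_{\xi,j}$ along~$\Lambda_{\xi,j}$. The matrix of profiles of $A+B$ is $E_\xi(|C_\xi|+\delta I)$, and its singular values are at least~$\delta$.
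\end{proof}

\subsection{Insertion}

We show that an identity between evolution operators remains true when a profile is inserted anywhere on the line.

Let $\mathcal V$ be a Euclidean space, $\alpha,\beta\in\mathcal V$ and $K\in C^s(\bar\Omega,\End\mathcal V)$. In this subsection $R$ is the evolution operator of~$K$ along $x+tv$. A \emph{letter} is an $\End\mathcal V$-valued function $p(y,v)$, affine in~$v$, whose coefficients are locally~$C^s$ on an open subset of~$\Omega$. Given $m\geq0$ letters and fixed times $t_1<\dots<t_m$, the corresponding \emph{word} is
\[
F(x,v)=\ip\alpha{R(t_+,t_m)\,p_m\,R(t_m,t_{m-1})\cdots p_1\,R(t_1,t_-)\beta},
\]
where $p_j$ is evaluated at $(x+t_jv,v)$. For $t\in(t_-,t_+)$ different from the~$t_j$, let $F_t[Z](x,v)$ be the same expression with an additional factor~$Z$ at time~$t$. For a two dimensional subspace~$\Pi\subset\R^n$, let $S_\Pi$ be its unit circle.

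\begin{lemma}\label{lma:insert}
Suppose a word~$F$ vanishes on an open set $\mathcal U\subset\Omega\times S_\Pi$. Let $v_0,\xi\in S_\Pi$ be orthogonal, and let $c$ be a profile of~$K$ in direction~$\xi$. Then
\[
F_t[c(x+tv_0)](x,v_0)=0
\]
for almost all $(x,t)$ with $(x,v_0)\in\mathcal U$ and $x+tv_0\in\Omega$.
\end{lemma}

\begin{proof}
Fix such a pair $(x_0,t_0)$ with $t_0\notin\{t_1,\dots,t_m\}$. Take test functions $\phi$ and~$h$ supported sufficiently near $x_0$ and~$t_0$, and write $h(t)=\int e^{it\sigma}\psi(\sigma)\,d\sigma$. Tilt the direction to $v_\theta=\sqrt{1-\theta^2}\,v_0+\theta\xi$, and let $\kappa(\theta)$ be a cutoff with small support and $\kappa(0)=1$. Then
\begin{equation}\label{eq:test}
0=\lambda^s\iint\phi(x)\kappa(\theta)\,\lambda\psi(\lambda\theta)\,e^{-i\lambda\xi\cdot x}F(x,v_\theta)\,dx\,d\theta .
\end{equation}
Let $F^\flat$ be the word built from $K^\flat$ and the~$p_j^\flat$. Let $G_j^\flat[Z]$ be $F^\flat$ with its $j$th letter replaced by~$Z$. Duhamel's formula gives, uniformly on the support of the integrand,
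\[
F=F^\flat+\int_{t_-}^{t_+}F_t^\flat[K^\sharp(x+tv)]\,dt+\sum_jG_j^\flat[p_j^\sharp(x+t_jv,v)]+O(\lambda^{-3s/2}).
\]
The times $t_\pm$ are smooth. Differentiating the evolution equation therefore shows that $F^\flat$ and the linear forms $F_t^\flat$ and~$G_j^\flat$ are slow in $(x,\theta)$, uniformly in~$t$.

The function $\lambda\psi(\lambda\theta)$ is bounded in~$L^1$, so the remainder contributes $o(1)$ to~\eqref{eq:test}. So does~$F^\flat$, by integration by parts in~$x$. In the integral term substitute $y=x+tv_\theta$, so that $\xi\cdot x=\xi\cdot y-t\theta$. Its contribution becomes
\[
\lambda^s\int_\R\int_\Omega e^{-i\lambda\xi\cdot y}\Big(\int\lambda\psi(\lambda\theta)e^{i\lambda t\theta}q_\lambda(y,t,\theta)\,d\theta\Big)[K^\sharp(y)]\,dy\,dt,
\]
where $q_\lambda$ is the linear form $\phi(x)\kappa(\theta)F_t^\flat[\,\cdot\,](x,v_\theta)$ at $x=y-tv_\theta$. Only a bounded set of~$t$ contributes, and the domain of~$y$ does not depend on~$\theta$. By Taylor's formula the inner integral is
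\begin{equation}\label{eq:taylor}
\sum_{l<M}\frac{h^{(l)}(t)}{l!\,(i\lambda)^l}\,\partial_\theta^lq_\lambda(y,t,0)+O(\lambda^{-M/4}).
\end{equation}
For $M>4s$ the error is negligible. The sum is slow in~$y$, is supported in the compact subset $\spt\phi+(\spt h)v_0$ of~$\Omega$, and converges uniformly to $h(t)\phi(y-tv_0)F_t[\,\cdot\,](y-tv_0,v_0)$.

The terms $G_j^\flat$ lead to an expansion of the form~\eqref{eq:taylor} with $t=t_j$. They are negligible because $t_j\notin\spt h$. By lemma~\ref{lma:profile}(2) the limit of~\eqref{eq:test} is thus
\[
0=\iint\phi(x)h(t)F_t[c(x+tv_0)](x,v_0)\,dx\,dt .
\]
Since $\phi$ and~$h$ were arbitrary, the claim follows.
\end{proof}

Call a letter~$p(y)$ \emph{admissible} for~$\Pi$ if, for each~$\xi$ in a dense subset of~$S_\Pi$, there are finitely many profiles of~$K$ in direction~$\xi$ whose values at~$y$ have $p(y)$ in their span for almost every~$y$ in the domain of~$p$.

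\begin{lemma}\label{lma:words}
Suppose a word vanishes on an open set $\mathcal U\subset\Omega\times S_\Pi$. Then every word obtained from it by inserting finitely many admissible letters at new times vanishes on~$\mathcal U$, wherever it is defined.
\end{lemma}

\begin{proof}
Let $p$ be admissible. By lemma~\ref{lma:insert} and linearity, for a dense set of $v\in S_\Pi$ the function $F_t[p(x+tv)](x,v)$ vanishes for almost all $(x,t)$. It is continuous for $t\neq t_j$, so it vanishes identically there. For fixed~$t$ it is again a word vanishing on an open subset of $\Omega\times S_\Pi$, and we may iterate.
\end{proof}

\subsection{Proof of the main theorem}

Let $\Pi_0=\spn(e_1,e_2)\subset\R^n$. Since $\g_\C$ is simple, Burnside's theorem shows that products of the maps $\ad_X$, $X\in\g$, span $\End\g$.

\begin{lemma}\label{lma:indep}
Let $H$ be rough. For $x$ in an open dense set $\Omega_0\subset\Omega$, the $3d$ components of $W(x,v)$, $v_1W(x,v)$ and $v_2W(x,v)$ are linearly independent functions of $v\in S_{\Pi_0}$.
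\end{lemma}

\begin{proof}
The dimension of their span is lower semicontinuous in~$x$. If it is less than~$3d$ on an open set, it is constant on a smaller one. By Cramer's rule we then find a ball and $\g$-valued $C^s$ functions $Y_0,Y_1,Y_2$ on it, with no common zero, such that $Y=Y_0+v_1Y_1+v_2Y_2$ satisfies
\[
\ip Q{\ad_YP}=\ip YW=0\quad\text{for all }v\in S_{\Pi_0}.
\]
This is a word for $K=\ad_A$ with one letter at time zero. By roughness the constant letters $\ad_X$ are admissible for~$\Pi_0$. Insert them before and after time zero by lemma~\ref{lma:words}, and let the insertion times tend to zero. We get $\ip Q{M\ad_YM'P}=0$ for all $M,M'\in\End\g$. As $P,Q\neq0$, this forces $Y=0$ for all $v\in S_{\Pi_0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By lemma~\ref{lma:dense} it suffices to treat a rough~$H$. Let $\tilde H$ have the same data, and fix $a\in\F$ and $b\in\I$. Take $K=\ad_A\oplus\ad_{\tilde A}$ on $\g\oplus\g$, with $\alpha=(\hat a,-\hat a)$ and $\beta=(\hat b,\hat b)$. The word without letters is $\ip QP-\ip{\tilde Q}{\tilde P}$, and it vanishes identically. Passing to subsequences, we may pair each profile~$c$ of~$A$ with a profile~$\tilde c$ of~$\tilde A$.

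\emph{Step 1: a linear relation.} Let $c_1,\dots,c_d$ be the profiles of definition~\ref{def:rough} for $\xi=e_3$. Apply lemma~\ref{lma:insert} with $\Pi=\spn(v,e_3)$ to a countable dense set of $v\in S_{\Pi_0}$. By continuity in~$v$, for almost every~$x$ we have
\[
\ip{c_j(x)}{W(x,v)}=\ip{\tilde c_j(x)}{\tilde W(x,v)}\quad\text{for all $j$ and all }v\in S_{\Pi_0}.
\]
So the $d$ components of $W(x,\cdot)$ on~$S_{\Pi_0}$ lie in the span of the $d$ components of $\tilde W(x,\cdot)$. For $x\in\Omega_0$ the former are independent, and the two spans coincide. Hence, for almost every $x\in\Omega_0$,
\begin{equation}\label{eq:T}
\tilde W(x,v)=T(x)W(x,v),\qquad v\in S_{\Pi_0},
\end{equation}
with $T(x)\in GL(\g)$. Evaluating at $d$ suitable directions shows that $T$ agrees almost everywhere with a locally~$C^s$ function on~$\Omega_0$. For this function~\eqref{eq:T} holds everywhere. We shrink~$\Omega_0$ to the open dense set where $T$ is invertible.

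\emph{Step 2: an automorphism.} Differentiating~\eqref{eq:T} in direction~$v$ gives
\[
(v_1\partial_1T+v_2\partial_2T+T\ad_A-\ad_{\tilde A}T)W=0 .
\]
By lemma~\ref{lma:indep}, $\partial_1T=\partial_2T=0$ and $T\ad_A=\ad_{\tilde A}T$ in~$\Omega_0$. Take profiles of the last identity in a direction $\xi\in\Xi\setminus\Pi_0^\perp$. Parts 3 and~4 of lemma~\ref{lma:profile} give $T\ad_cT^{-1}=\ad_{\tilde c}$ almost everywhere. The values of the profiles span~$\g_\C$, so the real map $T(x)$ normalizes $\ad\g$ for almost every $x\in\Omega_0$, and by continuity for every one. The formula
\[
\ad_{L_xX}=T(x)\ad_XT(x)^{-1}
\]
therefore defines automorphisms~$L_x$ of~$\g$, locally~$C^s$ in $x\in\Omega_0$. They satisfy $\tilde A=LA$, and $\tilde c=Lc$ for all paired profiles in directions $\xi\in\Xi\setminus\Pi_0^\perp$.

\emph{Step 3: comparing two points.} Let $\Pi$ be a plane spanned by~$e_1$ and a vector of~$\Xi$. By step~2 the letters $\ad_X\oplus\ad_{L_yX}$, defined for $y\in\Omega_0$, are admissible for~$\Pi$. Let $x$ and $y=x+tv$ lie in~$\Omega_0$, with $t>0$ and $v\in S_\Pi$. Insert such letters near~$x$ and near~$y$ by lemma~\ref{lma:words}, and let the insertion points tend to $x$ and~$y$. Since $\ad_{LX}=L\ad_XL^{-1}$, we obtain
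\[
\ip Q{MRM'P}=\ip{\tilde Q}{L_yML_y^{-1}\,\tilde R\,L_xM'L_x^{-1}\tilde P}
\quad\text{for all }M,M'\in\End\g .
\]
Here $P,\tilde P$ are evaluated at $(x,v)$ and $Q,\tilde Q$ at $(y,v)$, while $R,\tilde R$ are the evolutions of $\ad_A,\ad_{\tilde A}$ from~$x$ to~$y$. By continuity the identity holds for all distinct $x,y\in\Omega_0$. Taking $M$ and~$M'$ of rank one gives
\[
Q\otimes R\otimes P=(L_y^{-1}\tilde Q)\otimes(L_y^{-1}\tilde RL_x)\otimes(L_x^{-1}\tilde P).
\]
The corresponding factors are thus proportional. Proportional automorphisms are equal, and the four vectors have the same norm. Hence, for some $\eps=\pm1$,
\begin{equation}\label{eq:two}
L_y=\tilde RL_xR^{-1},\qquad\tilde P=\eps L_xP,\qquad\tilde Q=\eps L_yQ .
\end{equation}

\emph{Step 4: the automorphism is constant.} We have $R=I+t\ad_{A(x)}+O(t^2)$ uniformly, and likewise for~$\tilde R$. Since $\tilde A(x)=L_xA(x)$, the first identity in~\eqref{eq:two} gives
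\[
|L_y-L_x|\leq C|x-y|^2\quad\text{for all }x,y\in\Omega_0 .
\]
As $\Omega_0$ is dense, $L$ extends to~$\Omega$ with zero derivative and is constant. Thus $\tilde A=LA$ on~$\bar\Omega$, and $\tilde R=LRL^{-1}$ on every segment. The other two identities in~\eqref{eq:two} now give $L\hat b=\eps\hat b$ and $L\hat a=\eps\hat a$.

The admissible letters do not depend on the states. So step~3 applies with the same~$L$ to every pair $(a',b')\in\F\times\I$, and gives a sign common to $a'$ and~$b'$. The pairs $(a',b)$ and $(a,b')$ show that all these signs equal~$\eps$. Lemma~\ref{lma:wigner} completes the proof.
\end{proof}

\section{X-ray transforms with vector weights}\label{sec:smooth}

With one transition probability, the pseudolinearization of~\cite{I} gives a single weighted X-ray transform for $d$ unknown functions. We use John's operators~\cite{J} to turn it into a square system. We then apply the following consequence of~\cite[Theorem~1.3]{PSUZ}, which builds on~\cite{UV}.

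\begin{quote}
Let $B\subset\R^n$, $n\geq3$, be a closed ball, $p\in\partial B$, and $\mathcal W$ a smooth invertible matrix function on $B\times S^{n-1}$. If $\mathbf f$ is a smooth vector valued function and $\int_\gamma\mathcal W(\gamma,\dot\gamma)\mathbf f=0$ for all chords~$\gamma$ of~$B$ in a neighborhood of~$p$, then $\mathbf f=0$ near~$p$.
\end{quote}

\begin{definition}
A smooth $\g$-valued weight~$w$ has \emph{finite type} at $(x,v)$ if for every nonzero $\eta\in v^\perp\otimes\C$ the vectors
\[
(\eta\cdot\partial_u)^l\,w\Big(x,\frac{v+u}{|v+u|}\Big)\Big|_{u=0},\qquad l\geq0,
\]
span~$\g_\C$. Here $u\in v^\perp$.
\end{definition}

By compactness of the projective space finitely many~$l$ suffice, and the condition is open in $(w,x,v)$.

\begin{lemma}\label{lma:local}
Let $f\in C^\infty(\R^n,\g)$ be supported in a closed ball~$B$, and let $p\in\partial B$. Suppose $w$ has finite type at $(p,v)$ for every~$v$ tangent to~$\partial B$. If $\int_\gamma\ip wf=0$ for all lines near the tangent lines at~$p$, then $f=0$ near~$p$.
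\end{lemma}

\begin{proof}
Take coordinates $(t,z)\in\R\times\R^{n-1}$ centered at~$p$, with the $t$-axis in a given tangent direction. Parametrize nearby lines by $z=y+tu$. On integrands depending on $(t,z,u)$, the operator $\partial_y$ acts as~$\partial_z$, and John's operator $J_{ij}=\partial_{y_i}\partial_{u_j}-\partial_{y_j}\partial_{u_i}$ acts as $\partial_{z_i}\partial_{u_j}-\partial_{z_j}\partial_{u_i}$. Applying $\partial_y^\alpha J_{ij}^l$ to the hypothesis gives $\int\mathcal Df\,dt=0$. Here $\mathcal D$ is a differential operator in~$z$ of order $|\alpha|+l$, with principal symbol $\zeta^\alpha\sigma_{ijl}(\zeta)$, where
\[
\sigma_{ijl}(\zeta)=(\zeta_i\partial_{u_j}-\zeta_j\partial_{u_i})^lw .
\]

At $(t,z,u)=0$ the vectors $\sigma_{ijl}(\zeta)$ span~$\g_\C$ for every $\zeta\in\C^{n-1}\setminus\{0\}$, by finite type and $n\geq3$. By the Nullstellensatz, the ideal of their $d\times d$ minors contains all monomials of some degree~$k_0$. By Cramer's rule, the symbols $\zeta^\alpha\sigma_{ijl}$ with $|\alpha|+l=k_0$ span all $\g$-valued homogeneous polynomials of that degree. This persists for small~$u$, and for these~$u$ it follows in every degree $k\geq k_0$. By compactness one~$k$ works for all tangent directions.

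Let $\mathbf f=(\partial^\beta f)_{|\beta|\leq k}$ and $X=\partial_t+u\cdot\partial_z$. For $|\beta|<k$ we also have the trivial identities
\[
\int X\partial^\beta f\,dt=0,\qquad\int(\partial^\beta f+tX\partial^\beta f)\,dt=0 .
\]
All our integrands are linear forms in~$\mathbf f$, and at~$p$ they span the space of all such forms. Indeed, the last ones give the derivatives of order less than~$k$. The forms $X\partial^\beta f$ reduce derivatives of order~$k$ to $z$-derivatives, and the operators~$\mathcal D$ give these.

Selecting a basis, we get near each tangent direction $(p,v)$ a smooth invertible matrix weight whose X-ray transform annihilates~$\mathbf f$. We may multiply such weights from the left by matrix functions of the direction. So we can normalize them to equal the identity at $x=p$ and patch them with a partition of unity in the direction. A cutoff extends the result to a smooth invertible weight on $B\times S^{n-1}$. Chords near~$p$ are almost tangent, and the quoted theorem gives $\mathbf f=0$ near~$p$.
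\end{proof}

\begin{lemma}\label{lma:generic}
For an open and dense set of $A\in C^\infty(\bar\Omega,\g)$, the weight $W=[P,Q]$ has finite type on $\Sigma\times S^{n-1}$.
\end{lemma}

\begin{proof}
Finite type on a compact set is an open condition on~$A$. By a finite covering it suffices to show that each $(A_0,x_0,v_0)$ has a neighborhood $\mathcal N\times O$ such that a dense set of $A\in\mathcal N$ gives finite type on~$O$.

The functions $P$ and~$Q$ take values in an orbit diffeomorphic to $\C P^{N-1}$. In affine charts around their values at $(x_0,v_0)$, the pair $(P,Q)$ is a point $q\in\R^m$, and $[P,Q]$ is a positive smooth multiple of a polynomial~$g(q)$. The multiplier does not affect finite type. The values of~$g$ span $[\g,\g]=\g$.

For an $l$-jet~$j$ at the origin of a map $\R^{n-1}\to\R^m$, regarded as a polynomial, let
\[
Y(j)=\{([\eta],[e])\in\mathbb P(\C^{n-1})\times\mathbb P(\g_\C);\ \ip e{g(j(\tau\eta))}=O(\tau^{l+1})\}.
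\]
By elimination theory $Z_l=\{j;\ Y(j)\neq\emptyset\}$ is an algebraic set. If finite type fails at a point, then the $l$-jet of $(P,Q)$ in~$u$ lies in~$Z_l$ for every~$l$.

We show that the codimension of~$Z_l$ tends to infinity, by a standard device from singularity theory~\cite{T}. Let $([\eta],[e])\in Y(j)$ with $\eta_i\neq0$. The polynomial $r\mapsto\ip e{g(j(\eta)+\eta_i^{l+1}r)}$ is nonzero, so it is nonzero at some $r\in\R^m$. A sufficiently high jet~$j'$ of $j(u)+u_i^{l+1}r$ then extends~$j$ and has $Y(j')\subsetneq Y(j)$. Decreasing chains of varieties terminate, so every jet has an extension with empty~$Y$. Now $Z_{l'}$ lies in the preimage of~$Z_l$ for $l'>l$, and for large~$l'$ it does not contain the preimage of any irreducible component of~$Z_l$. These preimages are irreducible, so the codimension increases. Fix~$l$ for which it exceeds $2n-1$.

A variation~$B$ of~$A_0$ changes $P(x_0,v)$ to first order by $[h(v),P]$, where
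\[
h(v)=\int_{t_-}^0R(0,t)B(x_0+tv)\,dt .
\]
For $t<0$ the variables $(t,v)$ are coordinates in space. So $B$ can be supported near one point of the incoming half of the line and produce any germ of~$h$ at~$v_0$, without changing~$Q$ there. The same holds with $P$ and~$Q$ exchanged. Hence there are finitely many~$B_\nu$ such that the $l$-jet of $(P,Q)$ for $A+\sum r_\nu B_\nu$ is a submersion in~$r$. This holds for small~$r$ and all $(A,x,v)$ in some neighborhood $\mathcal N\times O$.

For fixed $A\in\mathcal N$, the triples $(r,x,v)$ whose jet lies in~$Z_l$ form a finite union of submanifolds of codimension greater than $2n-1=\dim O$. Its projection to the variable~$r$ has measure zero, which proves density.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:smooth}]
Let $A$ be as in lemma~\ref{lma:generic}. Put $f=\tilde A-A$, which is supported in~$\Sigma$, and $w=[\tilde P,Q]$. Then
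\[
v\cdot\nabla_x\ip Q{\tilde P}=\ip Q{[f,\tilde P]}=\ip wf .
\]
The function $\ip Q{\tilde P}$ equals $\ip QP$ at the entry point of a line and $\ip{\tilde Q}{\tilde P}$ at the exit point. Since the data agree, $\int_\gamma\ip wf=0$ on all lines.

Suppose $f\neq0$, and let $p$ be a point of $\spt f$ farthest from the origin. For $v\perp p$ the function~$f$ vanishes to infinite order along the line $p+tv$. So $w(p,\cdot)$ and $W(p,\cdot)$ have the same Taylor series at~$v$, and $w$ has finite type at $(p,v)$. Lemma~\ref{lma:local} gives $f=0$ near~$p$, a contradiction. Hence $\tilde A=A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{B} J.~Bohr, \emph{Stability of the non-abelian X-ray transform in dimension $\geq3$}, J. Geom. Anal. 31 (2021).
\bibitem{Bo} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
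\bibitem{BY} D.~Burgarth and K.~Yuasa, \emph{Quantum system identification}, Phys. Rev. Lett. 108 (2012).
\bibitem{E} G.~Eskin, \emph{On non-abelian Radon transform}, Russ. J. Math. Phys. 11 (2004).
\bibitem{I} J.~Ilmavirta, \emph{Coherent quantum tomography}, SIAM J. Math. Anal. 48 (2016).
\bibitem{J} F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. 4 (1938).
\bibitem{LTRR} Z.~Leghtas, G.~Turinici, H.~Rabitz and P.~Rouchon, \emph{Hamiltonian identification through enhanced observability utilizing quantum control}, arXiv:1102.2717.
\bibitem{N1} R.~G.~Novikov, \emph{On determination of a gauge field on $\R^d$ from its non-abelian Radon transform along oriented straight lines}, J. Inst. Math. Jussieu 1 (2002).
\bibitem{N2} R.~G.~Novikov, \emph{On iterative reconstruction in the nonlinearized polarization tomography}, Inverse Problems 25 (2009).
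\bibitem{PSo} L.~P\"aiv\"arinta and E.~Somersalo, \emph{Inversion of discontinuities for the Schr\"odinger equation in three dimensions}, SIAM J. Math. Anal. 22 (1991).
\bibitem{PS} G.~P.~Paternain and M.~Salo, \emph{The non-Abelian X-ray transform on surfaces}, arXiv:2006.02257.
\bibitem{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. 22 (2012).
\bibitem{PSUZ} G.~P.~Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019), arXiv:1605.07894.
\bibitem{T} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem{UV} G.~Uhlmann and A.~Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016).
\end{thebibliography}

\end{document}
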